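\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tolaw}{\overset{\mathrm{law}}\longrightarrow}
\newcommand{\eqlaw}{\overset{\mathrm{law}}=}

\begin{document}

\title[Exceptional points by conditioning]{Exceptional points of planar random walks:\\ a short proof by conditioning}
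\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abe and Biskup showed that the thick, thin, light and avoided points of a random walk in a wired planar domain, run for a multiple of the cover time, scale to Liouville Quantum Gravity measures. We give a short proof of their theorems, for all parameters and including the local structure. We use the same inputs, namely the isomorphism theorems and the Biskup--Louidor theorem on level sets of the Discrete Gaussian Free Field (DGFF). We observe that, in the Ray--Knight coupling, the level-set measure of the DGFF is asymptotically a function of the local time. We then write the statistics of the local time as conditional expectations of explicit statistics of the DGFF.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The sites that a planar random walk visits unusually often, or unusually seldom, form random fractals. Their growth exponents were found by Dembo, Peres, Rosen and Zeitouni~\cite{DPRZ01,DPRZ06} and by Abe~\cite{A}. For a walk in a wired domain observed at a multiple of the cover time, Abe and Biskup~\cite{AB} determined the full scaling limits. These are the Liouville Quantum Gravity (LQG) measures that Biskup and Louidor~\cite{BL} had obtained from the level sets of the DGFF. Abe, Biskup and Lee~\cite{ABL} built on~\cite{AB} to treat discrete-time walks, and Biskup's lecture notes~\cite{B2} present the case of avoided points.

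The passage from the DGFF to the local time $L$ rests on the Second Ray--Knight Theorem. That theorem describes only the sum $L+\frac12h^2$, where $h$ is an independent DGFF, and the term $\frac12h^2$ is not negligible. Removing it is the main work of~\cite{AB}. Here we remove it by taking a conditional expectation given~$L$. One argument justifies this for all four kinds of exceptional points.

\subsection{Setting for the random walk}
Let $D\subset\R^2$ be a bounded open set with finitely many components, whose boundary has finitely many components, each of positive diameter. Fix sets $D_N\subset\Z^2$ such that, for each $\delta>0$ and all large $N$,
\begin{equation}\label{E:DN}
\{x\colon d_\infty(x/N,D^{\mathrm c})>\delta\}\subseteq D_N\subseteq\{x\colon d_\infty(x/N,D^{\mathrm c})>1/N\}.
\end{equation}
Merge the sites outside $D_N$ into one vertex $\varrho$, keeping all edges that meet $D_N$. On this graph, run the simple random walk from $\varrho$ with exponential holding times of mean one. Stop it when the time spent at $\varrho$ reaches $t_N\deg(\varrho)$, and let $L(x)$ be the time spent at $x$ divided by $\deg(x)$. We always assume that
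\begin{equation}\label{E:tN}
t_N\sim2g\theta(\log N)^2\quad\text{for some }\theta>0,\qquad\text{where }g:=\frac1{2\pi},
\end{equation}
and we set $\alpha:=2/\sqrt g$. The cover time corresponds to $\theta=1$.

Let $\Delta f(x):=\sum_{y\sim x}[f(y)-f(x)]$, and let $G$ be the inverse of $-\Delta$ on $D_N$ with zero boundary values. The DGFF is the centered Gaussian field with covariance $G$. The potential kernel $\fa$ is normalized by $\fa(0)=0$, $\Delta\fa=\delta_0$ and $\fa(z)=g\log|z|+O(1)$. The pinned DGFF $\phi$ is the centered Gaussian field on $\Z^2$ with covariance $\fa(z)+\fa(w)-\fa(z-w)$.

To record the local structure, fix a finite, possibly empty, set $\Lambda\subset\Z^2\setminus\{0\}$ and write
\[
\nabla f(x):=\bigl(f(x)-f(x+z)\bigr)_{z\in\Lambda}.
\]
Statements about configurations on all of $\Z^2$ are tested in~\cite{AB} against functions of finitely many coordinates, so they amount to our statements for every $\Lambda$. The choice $\Lambda=\emptyset$ gives the theorems without local structure.

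\section{Main results}

Theorems~\ref{T:max}, \ref{T:thick} and~\ref{T:light} below together restate Theorems~2.1--2.8 of~\cite{AB}. Convergence in law of random measures refers to the vague topology. It is equivalent to convergence in law of the integral $\langle\cdot,f\rangle$ for each continuous, compactly supported~$f$.

\subsection{Maximum and minimum}
The first result identifies the range of the local time.

\begin{theorem}\label{T:max}
In probability, as $N\to\infty$,
\[
\frac{\max_{D_N}L}{(\log N)^2}\to2g(\sqrt\theta+1)^2
\quad\text{and}\quad
\frac{\min_{D_N}L}{(\log N)^2}\to2g\bigl[(\sqrt\theta-1)\vee0\bigr]^2 .
\]
\end{theorem}

\subsection{Digression on the DGFF}
Choose an orthonormal basis $(e_k)_{k\ge1}$ of $H^1_0(D)$, for the inner product $\int\operatorname{grad}f\cdot\operatorname{grad}f'$, with all $e_k\in C_c^\infty(D)$. Let $r^D(x):=\exp\int\log|x-z|\,\Pi^D(x,\dd z)$, where $\Pi^D$ is the harmonic measure. Given i.i.d.\ standard normals $\xi=(\xi_k)_{k\ge1}$ and $0<|\lambda|<1$, the LQG measure $Z_\lambda$ \cite{K,DS} is the a.s.\ limit as $n\to\infty$ of the measures
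\begin{equation}\label{E:Zn}
Z_{\lambda,n}(\dd x):=r^D(x)^{2\lambda^2}\exp\Bigl\{\sum_{k\le n}\bigl[\alpha\lambda\,\xi_ke_k(x)-\tfrac12\alpha^2\lambda^2e_k(x)^2\bigr]\Bigr\}\dd x
\end{equation}
on $D$. It satisfies $\E Z_\lambda(\dd x)=r^D(x)^{2\lambda^2}\dd x$ and $0<Z_\lambda(D)<\infty$ a.s. We allow both signs of $\lambda$; clearly $Z_{-\lambda}\eqlaw Z_\lambda$. Let $\nu_\lambda$ be the law of $\phi+\alpha\lambda\fa$ restricted to~$\Lambda$.

\begin{theorem}[Biskup and Louidor]\label{T:BL}
Let $0<|\lambda|<1$ and $m_N\sim2\sqrt g\,\lambda\log N$. For a DGFF $\wt h$ in $D_N$, set
\begin{equation}\label{E:eta}
W_N:=\frac{N^2}{\sqrt{\log N}}\,\e^{-\frac{m_N^2}{2g\log N}},\qquad
\eta_N:=\frac1{W_N}\sum_{x\in D_N}\delta_{x/N}\otimes\delta_{\wt h_x-m_N}\otimes\delta_{\nabla\wt h(x)}.
\end{equation}
There is a constant $\fc(|\lambda|)>0$ such that, on $D\times\R\times\R^\Lambda$,
\[
\eta_N\tolaw\eta:=\fc(|\lambda|)\,Z_\lambda(\dd x)\otimes\e^{-\alpha\lambda u}\dd u\otimes\nu_\lambda(\dd\varphi).
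\]
Moreover, $\langle\eta_N,f\rangle$ is uniformly integrable for each $f\in C_c(D\times\R\times\R^\Lambda)$.
\end{theorem}

For $\lambda>0$, the convergence and the above properties of $Z_\lambda$ are in \cite[Theorems~2.1, 2.3 and~2.5]{BL}, where the field is twice ours. Uniform integrability follows from \cite[Corollary~2.2]{BL} with $m_N$ lowered by a constant. The case $\lambda<0$ follows by the symmetry $\wt h\mapsto-\wt h$.

\subsection{Thick and thin points}
For $\lambda>-\sqrt\theta$, consider levels $a_N$ and associated centerings $m_N$ with
\begin{equation}\label{E:aN}
a_N\sim2g(\sqrt\theta+\lambda)^2(\log N)^2,\qquad m_N:=\sqrt{2a_N}-\sqrt{2t_N}.
\end{equation}
Define $W_N$ by \eqref{E:eta}. Thick points correspond to $\lambda>0$ and thin points to $\lambda<0$. Put
\[
\sigma:=2\sqrt g\,(\sqrt\theta+\lambda)=\lim_{N\to\infty}\frac{\sqrt{2a_N}}{\log N},
\qquad
\beta:=\frac{\alpha\lambda}\sigma=\frac\lambda{g(\sqrt\theta+\lambda)} .
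\]

\begin{theorem}[Thick and thin points]\label{T:thick}
Let $\lambda\in(-(1\wedge\sqrt\theta),1)$ be non-zero, and set
\[
\zeta_N:=\frac1{W_N}\sum_{x\in D_N}\delta_{x/N}\otimes\delta_{(L(x)-a_N)/\log N}\otimes\delta_{\nabla L(x)/\log N}.
\]
Then, on $\overline D\times(\R\cup\{\sgn(\lambda)\infty\})\times\R^\Lambda$,
\[
\zeta_N\tolaw\zeta:=\frac{\theta^{1/4}\,\fc(|\lambda|)}{2\sqrt g\,(\sqrt\theta+\lambda)^{3/2}}\;Z_\lambda(\dd x)\otimes\e^{-\beta\ell}\dd\ell\otimes\nu_{\theta,\lambda}(\dd\varphi),
\]
where $\nu_{\theta,\lambda}$ is the law of $\sigma(\phi+\alpha\lambda\fa)$ restricted to $\Lambda$.
\end{theorem}

\subsection{Light and avoided points}
Sites where $L$ is of order one require the normalization $\wh W_N:=N^2\e^{-t_N/(g\log N)}$. Define
\begin{align*}
\vartheta_N&:=\frac1{\wh W_N}\sum_{x\in D_N}\delta_{x/N}\otimes\delta_{L(x)},\\
\kappa_N&:=\frac1{\wh W_N}\sum_{x\in D_N}1_{\{L(x)=0\}}\,\delta_{x/N}\otimes\delta_{(L(x+z))_{z\in\Lambda}}.
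\end{align*}
Let $\nu^{\rm RI}_\theta$ be the law, restricted to $\Lambda$, of the occupation-time field of two-dimensional random interlacements \cite{CPV,R} at level $\pi\theta$, in the normalization of \cite[Section~2.6]{AB}. We use only the property \eqref{E:pinned} below, which determines this law.

\begin{theorem}[Light and avoided points]\label{T:light}
Let $\theta\in(0,1)$ and $\wh Z:=\sqrt{2\pi g}\,\fc(\sqrt\theta)\,Z_{-\sqrt\theta}$. Then
\[
\vartheta_N\tolaw\wh Z\otimes\mu
\qquad\text{and}\qquad
\kappa_N\tolaw\wh Z\otimes\nu_\theta^{\rm RI}
\]
on $\overline D\times[0,\infty)$ and $\overline D\times[0,\infty)^\Lambda$, respectively, where
\begin{equation}\label{E:mu}
\mu(\dd\ell):=\delta_0(\dd\ell)+\sum_{n\ge0}\frac{(\alpha^2\theta/2)^{n+1}}{n!\,(n+1)!}\,\ell^n\,\dd\ell .
\end{equation}
\end{theorem}

\section{Main ideas, extensions and outline}

\subsection{Main ideas}
Besides Theorem~\ref{T:BL}, we use the same two isomorphisms as~\cite{AB}. The first is due to Eisenbaum, Kaspi, Marcus, Rosen and Shi~\cite{EKMRS}.

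\begin{theorem}[Second Ray--Knight Theorem]
One can couple $L$ with two DGFFs $h$ and $\wt h$ in $D_N$ so that $h$ is independent of $L$ and
\begin{equation}\label{E:iso}
S(x):=L(x)+\tfrac12h_x^2=\tfrac12\bigl(\wt h_x+\sqrt{2t_N}\bigr)^2,\qquad x\in D_N.
\end{equation}
\end{theorem}

The coupling is obtained from the identity in law by sampling $\wt h$ conditionally on $S$. We work in this coupling throughout, and $\eta_N$ is always built from $\wt h$. The second isomorphism, due to Rodriguez~\cite[Theorem~5.5]{R}, serves only to recognize the law $\nu_\theta^{\rm RI}$. In our normalization it reads as follows.

\begin{theorem}[Pinned isomorphism]
If $\mathcal L$ has law $\nu_\theta^{\rm RI}$ and is independent of $\phi$, then
\begin{equation}\label{E:pinned}
\mathcal L+\tfrac12\phi^2\eqlaw\tfrac12\bigl(\phi+\alpha\sqrt\theta\,\fa\bigr)^2\qquad\text{on }\Lambda.
\end{equation}
\end{theorem}

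The proof has two steps. For the first, rewrite \eqref{E:iso} as
\begin{equation}\label{E:linear}
\frac{L-t_N}{\sqrt{2t_N}}=\wt h+\frac{\wt h^2-h^2}{2\sqrt{2t_N}} .
\end{equation}
The last term is of order one at each site, but its macroscopic averages tend to zero. So $L$ determines the macroscopic averages of $\wt h$ in the limit. These averages determine the LQG measure, and hence $\eta$. It follows that conditioning on $L$ does not change the limit of $\eta_N$.

The second step is to find, for a given statistic of $L$, a function $F_N$ such that $\E(\langle\eta_N,F_N\rangle\,|\,L)$ is that statistic. For thick and thin points this is Abel's integral equation, which has an explicit solution. For light and avoided points we use exponentials, for which averaging over $h$ only produces a deterministic factor.

In~\cite{AB}, by comparison, $h$ is added to the point measure as an extra coordinate, and this coordinate is shown to decouple in every subsequential limit. That takes four lemmas (5.3, 6.2, 7.1 and~8.3 there), based on two-point estimates and, in the last two, on truncated Laplace functionals. The limit is then identified through uniqueness for a convolution equation. We need none of these steps, nor the Bessel-process estimates of \cite[Section~4]{AB}.

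Several ingredients are borrowed. The plan of combining \eqref{E:iso} with Theorem~\ref{T:BL} comes from~\cite{AB}. So do the convolution operator and the gradient identity in Section~\ref{S:thick}, and the use of Laplace transforms and \eqref{E:pinned} to identify the limits in Section~\ref{S:light}. The spatial mean of \eqref{E:linear} links the running time of the walk to the average of the DGFF, a link that is exploited in~\cite{ABL} and by Louidor and Saglietti~\cite{LS}. Identifying a chaos measure through Cameron--Martin shifts is Shamov's idea~\cite{Sh}; see also Berestycki~\cite{Be} for the use of the martingale \eqref{E:Zn}. Joint convergence of the DGFF and its level-set measure, which we reprove within Lemma~\ref{L:key}, appears in the work of A\"id\'ekon, Berestycki, Jego and Lupu~\cite{ABJL}.

\subsection{An extension}
The proof also identifies the field behind the LQG measure. Section~\ref{S:transfer} defines the coefficients $\wh\xi^N$ of $(L-t_N)/\sqrt{2t_N}$ in the basis $(e_k)$ and shows that $(\eta_N,\wh\xi^N)\to(\eta,\xi)$ in law, with $Z_\lambda$ built from $\xi$. All later steps are approximations in $L^1$. The limits in Theorems~\ref{T:thick} and~\ref{T:light} therefore hold jointly with $\wh\xi^N\to\xi$.

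\subsection{Outline}
Section~\ref{S:tails} gives two one-point bounds. Section~\ref{S:transfer} carries out the first step above. Sections~\ref{S:thick} and~\ref{S:light} carry out the second step and prove the theorems.

\section{Tail estimates and tightness}\label{S:tails}

\subsection{Preliminaries}
From now on $N$ is large and $K$ denotes a compact subset of $D$. The positive constants $C,c$ may depend on $K$, the parameters and the test functions, but not on $N$ or $x$. We write $G_x:=G(x,x)$ and use the standard estimates (see \cite[Chapter~1]{B1} or \cite[Lecture~2]{B2})
\begin{equation}\label{E:G1}
0\le G(x,y)\le g\log\frac N{1+|x-y|}+C,\qquad x,y\in D_N,
\end{equation}
and, uniformly in $x/N\in K$ for fixed $z,w\in\Z^2$,
\begin{equation}\label{E:G2}
G_x=g\log N+O(1),\qquad G_x-G(x+z,x+w)\to\fa(z-w).
\end{equation}
By Gaussian conditioning, \eqref{E:G2} gives, with the same uniformity,
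\begin{equation}\label{E:G3}
\nabla h(x)=O(1/\log N)\,h_x+\phi^{N,x}.
\end{equation}
Here the coefficient of $h_x$ is deterministic, and $\phi^{N,x}$ is a centered Gaussian vector, independent of $h_x$, whose covariance tends to that of $\phi$ on $\Lambda$. The same holds for~$\wt h$.

The words \emph{by approximation} will refer to the following standard fact. Suppose that $Y_N^k\to Y^k$ in law for each $k$, that $Y^k\to Y$ in probability, and that $\lim_k\limsup_N\E|Y_N-Y_N^k|=0$. Then $Y_N\to Y$ in law.

\subsection{One-point bounds}
Both bounds are read off from \eqref{E:iso}.

\begin{lemma}\label{L:tail}
Assume \eqref{E:aN} with a non-zero $\lambda>-\sqrt\theta$. There are $C,c>0$ such that, for every $b\in\R$,
\[
\limsup_{N\to\infty}\frac{N^2}{W_N}\max_{x\in D_N}\PP\bigl(\sgn(\lambda)(L(x)-a_N)\ge b\log N\bigr)\le C\e^{-cb}.
\]
\end{lemma}

\begin{proof}
The event $\{h_x^2\le2\log N\}$ is independent of $L$ and has probability at least $\frac12$. On its intersection with the event in the statement we have $\sgn(\lambda)(S(x)-a_N)\ge(b-1)\log N$, and so
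\[
|\wt h_x|\ge\bigl|\sqrt{2S(x)}-\sqrt{2t_N}\bigr|\ge y_N
\]
for a deterministic $y_N=|m_N|+(b-1)/\sigma+o(1)$. Since $G_x\le\bar G:=g\log N+C$,
\[
\PP(|\wt h_x|\ge y_N)\le\frac{\sqrt{\bar G}}{y_N}\,\e^{-y_N^2/(2\bar G)}\le\bigl(C+o(1)\bigr)\frac{W_N}{N^2}\,\e^{-|\beta|b}.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:small}
We have $\E\,\e^{-L(x)}\le C\wh W_N/N^2$ for all $x\in D_N$. For $x/N\in K$ and all $s\ge1$,
\[
\E\bigl(\e^{-sL(x)}1_{\{L(x)>0\}}\bigr)\le\frac Cs\,\frac{\wh W_N}{N^2},
\]
with $C$ independent of $s$.
\end{lemma}

\begin{proof}
By \eqref{E:iso} and a Gaussian integral,
\[
\E\,\e^{-sL(x)}=\frac{\E\,\e^{-s(\wt h_x+\sqrt{2t_N})^2/2}}{\E\,\e^{-sh_x^2/2}}=\e^{-t_N/(G_x+1/s)}.
\]
For $s\ge1$ this is at most $C\wh W_N/N^2$ by \eqref{E:tN} and \eqref{E:G1}. Letting $s\to\infty$ gives $\PP(L(x)=0)=\e^{-t_N/G_x}$. The difference of the two exponentials is at most the first one times $t_N/(sG_x^2)$, and $t_N/G_x^2\le C$ for $x/N\in K$.
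\end{proof}

\begin{remark}\label{R:reduce}
By \eqref{E:DN}, the number of $x\in D_N$ with $d_\infty(x/N,D^{\mathrm c})\le\delta$ is at most $N^2$ times the area of $\{y\in D\colon d_\infty(y,D^{\mathrm c})\le\delta+1/N\}$. This area vanishes as $N\to\infty$ and then $\delta\downarrow0$. The two lemmas thus show that neighborhoods of $\partial D$, and of $\ell=\sgn(\lambda)\infty$, contribute little in $L^1$ to the integral of any test function. By approximation, it suffices to prove Theorems~\ref{T:thick} and~\ref{T:light} with $\overline D$ replaced by $D$ and without the point at infinity.
\end{remark}

\section{Conditioning on the local time}\label{S:transfer}

In this section $\lambda$ and $m_N$ are as in Theorem~\ref{T:BL}.

\subsection{Macroscopic averages}
For $\psi\in C_c^\infty(D)$, let $\psi_N:=\psi(\cdot/N)$ and $w:=-\Delta\psi_N$, and set
\[
X_N(\psi):=\sum_{x\in D_N}w(x)\,\wt h_x,\qquad
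\wh X_N(\psi):=\sum_{x\in D_N}w(x)\,\frac{L(x)-t_N}{\sqrt{2t_N}}.
\]
Since $G$ inverts $-\Delta$, for large $N$ we have
\begin{equation}\label{E:cov}
\Cov\bigl(X_N(\psi),\wt h_x\bigr)=\psi_N(x),\qquad
\Var X_N(\psi)=\sum_xw(x)\psi_N(x)\to\int|\operatorname{grad}\psi|^2 .
\end{equation}
Hence $\xi^N:=(X_N(e_k))_{k\ge1}$ tends in law to a sequence of i.i.d.\ standard normals. Its counterpart $\wh\xi^N:=(\wh X_N(e_k))_{k\ge1}$ is a function of $L$.

\begin{lemma}\label{L:modes}
For each $\psi\in C_c^\infty(D)$, we have $\wh X_N(\psi)-X_N(\psi)\to0$ in $L^2$.
\end{lemma}

\begin{proof}
The sums $\sum_xw(x)\wt h_x^2$ and $\sum_xw(x)h_x^2$ have the same mean. Each has variance $2\sum_{x,y}w(x)w(y)G(x,y)^2$, which is bounded by \eqref{E:G1} and $|w|\le CN^{-2}$. Their difference is therefore bounded in $L^2$. Now use \eqref{E:linear} and $t_N\to\infty$.
\end{proof}

\subsection{The level-set measure is determined by the local time}
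The next lemma is the core of the paper.

\begin{lemma}\label{L:key}
Let $f\in C_c(D\times\R\times\R^\Lambda)$ and $Y_N:=\langle\eta_N,f\rangle$. Then
\[
\E\bigl|Y_N-\E(Y_N\,|\,L)\bigr|\to0 .
\]
\end{lemma}

\begin{proof}
We may take $f\ge0$. By tightness, it suffices to argue along a subsequence on which $(Y_N,\xi^N)$ converges in law, say to $(Y,\xi)$. Build $Z_{\lambda,n}$, $Z_\lambda$ and $\eta$ from this $\xi$, and put
\[
\bar f(x):=\fc(|\lambda|)\int f(x,u,\varphi)\,\e^{-\alpha\lambda u}\dd u\,\nu_\lambda(\dd\varphi),\qquad M_n:=\langle Z_{\lambda,n},\bar f\rangle .
\]
Then $M_n\to M:=\langle\eta,f\rangle$ a.s., and $Y\eqlaw M$ by Theorem~\ref{T:BL}. We first show that $Y=M$ a.s.

Fix $n\ge1$ and $\tau\in\R^n$, and let $\psi:=\sum_{k\le n}\tau_ke_k$. By \eqref{E:cov}, tilting the law by $\e^{X_N(\psi)}$ shifts $\wt h$ by $\psi_N$. This adds $\psi(x/N)$ to the second coordinate of the atom of $\eta_N$ at $x/N$, and $O(1/N)$ to the third. Using the uniform continuity of $f$, and the convergence of expectations in Theorem~\ref{T:BL} for the function $f(x,u+\psi(x),\varphi)$, we get
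\[
\E\bigl(Y_N\,\e^{\sum_{k\le n}\tau_k\xi^N_k}\bigr)\to
\e^{|\tau|^2/2}\int_D\bar f(x)\,\e^{\alpha\lambda\psi(x)}\,r^D(x)^{2\lambda^2}\dd x
=\E\bigl(M_n\,\e^{\sum_{k\le n}\tau_k\xi_k}\bigr).
\]
The equality is a Gaussian integral based on \eqref{E:Zn}. By the continuity theorem for moment generating functions, the finite measures $\E(Y_N;(\xi^N_k)_{k\le n}\in\cdot)$ converge weakly to $\E(M_n;(\xi_k)_{k\le n}\in\cdot)$. By uniform integrability of $Y_N$, they also converge to $\E(Y;(\xi_k)_{k\le n}\in\cdot)$. Hence $\E(Y\,|\,\xi_1,\dots,\xi_n)=M_n$ and, letting $n\to\infty$,
\[
\E(Y\,|\,\xi)=M .
\]
Together with $Y\eqlaw M$, this shows that $\e^{-Y}-\e^{-M}+\e^{-M}(Y-M)$ has mean zero. By strict convexity, this variable is positive unless $Y=M$. So $Y=M$ a.s.

In particular, $Y$ is an integrable function of $\xi$. Given $\epsilon>0$, choose a bounded continuous function $\Theta$ of finitely many coordinates with $\E|Y-\Theta(\xi)|<\epsilon$. Lemma~\ref{L:modes} gives $(Y_N,\wh\xi^N)\to(Y,\xi)$ in law. Since $\Theta(\wh\xi^N)$ is a function of $L$ and $Y_N$ is uniformly integrable,
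\[
\E\bigl|Y_N-\E(Y_N\,|\,L)\bigr|\le2\,\E\bigl|Y_N-\Theta(\wh\xi^N)\bigr|\to2\,\E|Y-\Theta(\xi)|<2\epsilon.\qedhere
\]
\end{proof}

The test functions that we need depend on $N$ and do not have compact support, so we add a domination condition. Let $U_x:=\wt h_x-m_N$, which has density
\[
p_x(u):=(2\pi G_x)^{-1/2}\,\e^{-(m_N+u)^2/(2G_x)}.
\]
By \eqref{E:G2}, for $x/N\in K$,
\begin{equation}\label{E:p}
p_x(u)\le C\,\frac{W_N}{N^2}\,\e^{-(m_Nu+u^2/2)/G_x}.
\end{equation}

\begin{proposition}\label{P:transfer}
Let $F_N$ and $F$ be functions of $(y,u,\varphi)$ that vanish for $y\notin K$. Let $F$ be continuous on $D\times\R\times\R^\Lambda$, and let $F_N$ be measurable and defined for $y\in D_N/N$. Assume that
\begin{enumerate}
\item[(i)] $F_N-F\to0$, uniformly in $y$ and locally uniformly in $(u,\varphi)$;
\item[(ii)] $|F_N(x/N,u,\varphi)|\,p_x(u)\le CW_NN^{-2}\e^{-c|u|}$ for all $x,u,\varphi$.
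\end{enumerate}
Then $F$ is a.s.\ $\eta$-integrable and
\[
\E\bigl(\langle\eta_N,F_N\rangle\,\big|\,L\bigr)\tolaw\langle\eta,F\rangle .
\]
\end{proposition}

\begin{proof}
Let $\chi_k(u,\varphi)\in[0,1]$ be continuous, compactly supported, and equal to one for $|u|+|\varphi|\le k$. By \eqref{E:G3}, $\E(|\nabla\wt h(x)|\mid U_x=u)\le C(1+|u|)$. Since $1-\chi_k\le(|u|+|\varphi|)/k$, condition (ii) gives
\[
\E\langle\eta_N,|F_N|\rangle\le C,\qquad\E\langle\eta_N,|F_N|(1-\chi_k)\rangle\le C/k .
\]
Condition (i) gives $\E\langle\eta_N,|F_N-F|\chi_k\rangle\to0$ for each $k$. Hence $\E\langle\eta,|F|\chi_k\rangle\le C$, and Fatou's lemma yields the integrability. By Lemma~\ref{L:key} and Theorem~\ref{T:BL}, $\E(\langle\eta_N,F\chi_k\rangle\,|\,L)$ tends in law to $\langle\eta,F\chi_k\rangle$. The claim follows by approximation.
\end{proof}

The hypotheses are preserved under finite linear combinations. So every limit derived from the proposition below also holds for finite linear combinations of the test functions used.

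\section{Thick and thin points}\label{S:thick}

\subsection{Inverting the convolution}
For $v>0$ and a standard normal $\mathcal N$, define
\[
T_vf(\ell):=\E f\bigl(\ell+\tfrac12v\mathcal N^2\bigr)=\int_0^\infty f(\ell+s)\,\frac{\e^{-s/v}}{\sqrt{\pi vs}}\,\dd s .
\]
The sum of two independent copies of $\frac12v\mathcal N^2$ is exponential with mean $v$, so
\begin{equation}\label{E:T2}
T_v^2f(\ell)=\frac1v\int_0^\infty f(\ell+s)\,\e^{-s/v}\,\dd s .
\end{equation}
This gives Abel's classical inversion formula in the following form.

\begin{lemma}\label{L:Abel}
Let $f$ be smooth and supported in $[-R,R]$, and set $f_v:=T_v(f-vf')$. Then $T_vf_v=f$. The map $(v,\ell)\mapsto f_v(\ell)$ is continuous and, for $v\in[g/2,2g]$,
\[
|f_v|\le C\Phi_v,\qquad\text{where }\Phi_v(\ell):=\e^{\ell/v}1_{\{\ell\le R\}}.
\]
\end{lemma}

\begin{proof}
By \eqref{E:T2}, $T_vf_v(\ell)=-\int_0^\infty\partial_s[\e^{-s/v}f(\ell+s)]\,\dd s=f(\ell)$. Continuity follows by bounded convergence. Only $s>0$ with $|\ell+s|\le R$ contribute to $f_v(\ell)$, so $f_v(\ell)=0$ for $\ell>R$. For these $s$ we have $\e^{-s/v}\le\e^{(R+\ell)/v}$, and the integral of $s^{-1/2}$ over them is at most $2\sqrt{2R}$.
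\end{proof}

\subsection{Proof of convergence}

\begin{proof}[Proof of Theorem~\ref{T:thick}]
Every function in $C_c(D\times\R\times\R^\Lambda)$ is a uniform limit, with supports in a fixed compact set, of finite sums of products $\psi(y)f(\ell)H(\varphi)$ of smooth compactly supported functions. By Lemma~\ref{L:tail}, Remark~\ref{R:reduce} and approximation, it suffices to treat such sums. All steps below are linear, so we write them for one product. Let $K:=\operatorname{supp}\psi$ and $\operatorname{supp}f\subseteq[-R,R]$. We only consider sites with $x/N\in K$.

\smallskip\noindent\emph{Step 1: the test function.}
Put
\[
v:=\frac{G_x}{\log N},\qquad\bar L_x:=\frac{L(x)-a_N}{\log N},\qquad\bar S_x:=\frac{S(x)-a_N}{\log N}.
\]
Then $v\to g$ uniformly in $x$, and $\bar S_x=\bar L_x+\frac12v\,h_x^2/G_x$. Since $h$ is independent of $L$, Lemma~\ref{L:Abel} gives the exact identity
\begin{equation}\label{E:exact}
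\E\bigl(f_v(\bar S_x)\,\big|\,L\bigr)=f(\bar L_x).
\end{equation}
On the other hand, $S(x)=\frac12(\sqrt{2a_N}+U_x)^2$ by \eqref{E:iso} and \eqref{E:aN}. Hence $\bar S_x=A_N(U_x)$ and $\nabla S(x)/\log N=B_N(U_x,\nabla\wt h(x))$, where
\[
A_N(u):=\frac{\sqrt{2a_N}\,u+u^2/2}{\log N},\qquad
B_N(u,\varphi)_z:=\frac{(\sqrt{2a_N}+u-\varphi_z/2)\,\varphi_z}{\log N}.
\]
We take
\begin{align*}
F_N(x/N,u,\varphi)&:=\psi(x/N)\,f_v(A_N(u))\,H(B_N(u,\varphi)),\\
F(y,u,\varphi)&:=\psi(y)\,f_g(\sigma u)\,H(\sigma\varphi).
\end{align*}
Condition (i) of Proposition~\ref{P:transfer} holds because $A_N(u)\to\sigma u$ and $B_N(u,\varphi)\to\sigma\varphi$ locally uniformly. For (ii), multiply \eqref{E:p} by $\Phi_v(A_N(u))$. The terms quadratic in $u$ cancel, and $A_N(u)\le R$ forces $u\le C$. As $\sqrt{2a_N}-m_N=\sqrt{2t_N}$ and $\sqrt{2t_N}/G_x\to\alpha\sqrt\theta>0$, we obtain
\begin{equation}\label{E:dom}
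\Phi_v(A_N(u))\,p_x(u)\le C\,\frac{W_N}{N^2}\,\e^{\sqrt{2t_N}\,u/G_x}\,1_{\{u\le C\}}\le C\,\frac{W_N}{N^2}\,\e^{-c|u|}.
\end{equation}
The proposition therefore gives $\E(\langle\eta_N,F_N\rangle\,|\,L)\to\langle\eta,F\rangle$ in law.

\smallskip\noindent\emph{Step 2: the limit.}
We have $1-\beta g=\sqrt\theta/(\sqrt\theta+\lambda)>0$. By Fubini's theorem and integration by parts,
\begin{align*}
\int f_g(\sigma u)\,\e^{-\alpha\lambda u}\dd u
&=\frac1\sigma\,\E\bigl(\e^{\beta g\mathcal N^2/2}\bigr)\int(f-gf')(\ell)\,\e^{-\beta\ell}\dd\ell\\
&=\frac{\sqrt{1-\beta g}}\sigma\int f(\ell)\,\e^{-\beta\ell}\dd\ell .
\end{align*}
The prefactor equals $\theta^{1/4}/[2\sqrt g(\sqrt\theta+\lambda)^{3/2}]$, so $\langle\eta,F\rangle=\langle\zeta,\psi fH\rangle$. If $\Lambda=\emptyset$, then $\E(\langle\eta_N,F_N\rangle\,|\,L)=\langle\zeta_N,\psi fH\rangle$ by \eqref{E:exact}, and the proof is complete.

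\smallskip\noindent\emph{Step 3: local structure.}
For general $\Lambda$, the last equality holds once $\nabla S(x)$ is replaced by $\nabla L(x)$ in the argument of $H$. As $H$ is Lipschitz, the $L^1$-norm of the resulting error is at most
\begin{equation}\label{E:err}
\frac C{W_N\log N}\sum_{x/N\in K}\,\sum_{z\in\Lambda}\E\bigl(\Phi_v(\bar S_x)\,|h_x^2-h_{x+z}^2|\bigr).
\end{equation}
With $d:=h_x-h_{x+z}$ we have $|h_x^2-h_{x+z}^2|\le h_x^2/\sqrt{G_x}+(1+\sqrt{G_x})\,d^2$. So, by \eqref{E:G3},
\[
\E\bigl(|h_x^2-h_{x+z}^2|\,\big|\,L,h_x\bigr)\le C\sqrt{\log N}\,\bigl(1+h_x^2/G_x\bigr).
\]
Weighting the $\chi^2_1$-law by its argument gives the $\chi^2_3$-law. Hence
\[
\E\bigl(\Phi_v(\bar S_x)\,h_x^2/G_x\bigr)=\E\,T_v^3\Phi_v(\bar L_x)=\E\,T_v^2\Phi_v(\bar S_x).
\]
By \eqref{E:T2}, $T_v^2\Phi_v(\ell)=v^{-1}(R-\ell)\Phi_v(\ell)$. Since $R-A_N(u)\le C(1+|u|)$, the bound \eqref{E:dom} shows that each expectation in \eqref{E:err} is at most $C\sqrt{\log N}\,W_N/N^2$. Thus \eqref{E:err} is $O(1/\sqrt{\log N})$.
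\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:max}]
We have $W_N=N^{2(1-\lambda^2)+o(1)}$, which tends to zero for $|\lambda|>1$. Lemma~\ref{L:tail} with $b=0$ and a union bound give the upper bound on the maximum as $\lambda\downarrow1$. For $\theta>1$ they give the lower bound on the minimum as $\lambda\uparrow-1$; for $\theta\le1$ that bound is trivial.

Conversely, let $\lambda$ be as in Theorem~\ref{T:thick}. Since $Z_\lambda(D)>0$ a.s., with probability tending to one some site satisfies $|L(x)-a_N|\le\log N$. Now let $\lambda\uparrow1$ and $\lambda\downarrow-(1\wedge\sqrt\theta)$.
\end{proof}

\section{Light and avoided points}\label{S:light}

Now let $\theta\in(0,1)$. We apply Section~\ref{S:transfer} with $\lambda:=-\sqrt\theta$ and $m_N:=-\sqrt{2t_N}$, so that $S(x)=\frac12U_x^2$ and $\wh W_N=W_N\sqrt{\log N}$. For $s>0$ and $b\in[0,\infty)^\Lambda$, define
\[
q(u,\varphi):=\exp\Bigl\{-\frac s2u^2-\frac12\sum_{z\in\Lambda}b_z(u-\varphi_z)^2\Bigr\}
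\]
and
\[
Q(s,b):=\frac{\int\e^{\alpha\sqrt\theta\,u}\,\E\,q(u,\phi-\alpha\sqrt\theta\,\fa)\,\dd u}{\int\E\,q(u,\phi)\,\dd u}.
\]

\begin{lemma}\label{L:Laplace}
For $\psi\in C_c(D)$, $s>0$ and $b\in[0,\infty)^\Lambda$,
\begin{equation}\label{E:Laplace}
\frac1{\wh W_N}\sum_{x\in D_N}\psi(x/N)\,\e^{-sL(x)-\sum_zb_zL(x+z)}\tolaw Q(s,b)\,\langle\wh Z,\psi\rangle .
\end{equation}
The same holds for finite linear combinations over triples $(\psi,s,b)$.
\end{lemma}

\begin{proof}
Let $K:=\operatorname{supp}\psi$. By \eqref{E:iso}, for $x/N\in K$,
\[
q\bigl(U_x,\nabla\wt h(x)\bigr)=\e^{-sL(x)-\sum_zb_zL(x+z)}\,q\bigl(h_x,\nabla h(x)\bigr).
\]
Set $I_N(x):=\sqrt{\log N}\;\E\,q(h_x,\nabla h(x))$ and $F_N(x/N,u,\varphi):=\psi(x/N)\,q(u,\varphi)/I_N(x)$. The left-hand side of \eqref{E:Laplace} is then exactly $\E(\langle\eta_N,F_N\rangle\,|\,L)$.

Integrating over the value of $h_x$, and using \eqref{E:G2}, \eqref{E:G3} and dominated convergence, we find
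\[
I_N(x)\to I:=\frac1{\sqrt{2\pi g}}\int\E\,q(u,\phi)\,\dd u>0
\]
uniformly in $x/N\in K$. So condition (i) of Proposition~\ref{P:transfer} holds with $F:=\psi q/I$. Condition (ii) holds because $q\le\e^{-su^2/2}$ and, by \eqref{E:p}, $p_x(u)\le CW_NN^{-2}\e^{C|u|}$. Finally, $\langle\eta,F\rangle$ is the right-hand side of \eqref{E:Laplace}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:light}]
By Remark~\ref{R:reduce}, we may replace $\overline D$ by $D$.

\smallskip\noindent\emph{Light points.}
A Gaussian integral and termwise integration of \eqref{E:mu} give
\[
Q(s,0)=\e^{\alpha^2\theta/(2s)}=\int\e^{-s\ell}\mu(\dd\ell).
\]
By Lemma~\ref{L:Laplace}, $\langle\vartheta_N,f\rangle\to\langle\wh Z\otimes\mu,f\rangle$ in law for all $f$ in the span $\mathcal A$ of the functions $\psi(y)\e^{-s\ell}$. By the Stone--Weierstrass theorem, $\mathcal A$ is dense in $C_0(D\times[0,\infty))$. Given $f\in C_c(D\times[0,\infty))$ and $\epsilon>0$, approximating $\e^\ell f$ thus produces $f_\epsilon\in\mathcal A$ with $|f-f_\epsilon|\le\epsilon\,\e^{-\ell}$. Since $\E\langle\vartheta_N,\e^{-\ell}\rangle\le C$ by Lemma~\ref{L:small}, and $\e^{-\ell}$ is $\mu$-integrable, the convergence extends to $f$ by approximation.

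\smallskip\noindent\emph{Avoided points.}
We let $s\to\infty$ in \eqref{E:Laplace}. By Lemma~\ref{L:small}, the left-hand side is within $C/s$ of $\langle\kappa_N,\psi(y)\e^{-b\cdot\ell}\rangle$ in $L^1$, uniformly in large $N$. On the right-hand side, rescale $u$ by $\sqrt s$ in both integrals defining $Q$. Dominated convergence gives
\[
\lim_{s\to\infty}Q(s,b)
=\frac{\E\,\e^{-\frac12\sum_zb_z(\phi_z-\alpha\sqrt\theta\,\fa(z))^2}}{\E\,\e^{-\frac12\sum_zb_z\phi_z^2}}
=\int\e^{-b\cdot\ell}\,\nu^{\rm RI}_\theta(\dd\ell),
\]
where the last equality follows from \eqref{E:pinned} and $\phi\eqlaw-\phi$. By approximation, $\langle\kappa_N,f\rangle\to\langle\wh Z\otimes\nu^{\rm RI}_\theta,f\rangle$ in law for all $f$ in the span of the functions $\psi(y)\e^{-b\cdot\ell}$ with $b\in(0,\infty)^\Lambda$. This span is dense in $C_0(D\times[0,\infty)^\Lambda)$, and the expected total mass of $\kappa_N$ is bounded by Lemma~\ref{L:small}. One more approximation completes the proof.
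\end{proof}

\begin{thebibliography}{99}

\bibitem{A} Y.~Abe, Maximum and minimum of local times for two-dimensional random walk, \emph{Electron. Commun. Probab.} 20 (2015). arXiv:1410.5601.

\bibitem{AB} Y.~Abe and M.~Biskup, Exceptional points of two-dimensional random walks at multiples of the cover time, \emph{Probab. Theory Related Fields} 183 (2022). arXiv:1903.04045.

\bibitem{ABL} Y.~Abe, M.~Biskup and S.~Lee, Exceptional points of discrete-time random walks in planar domains, \emph{Electron. J. Probab.} 28 (2023). arXiv:1911.11810.

\bibitem{ABJL} \'E.~A\"id\'ekon, N.~Berestycki, A.~Jego and T.~Lupu, Multiplicative chaos of the Brownian loop soup, \emph{Proc. London Math. Soc.} 126 (2023). arXiv:2107.13340.

\bibitem{Be} N.~Berestycki, An elementary approach to Gaussian multiplicative chaos, \emph{Electron. Commun. Probab.} 22 (2017). arXiv:1506.09113.

\bibitem{B1} M.~Biskup, Extrema of the two-dimensional Discrete Gaussian Free Field, in \emph{Random Graphs, Phase Transitions, and the Gaussian Free Field}, Springer, 2020. arXiv:1712.09972.

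\bibitem{B2} M.~Biskup, Extremal properties of the random walk local time, lecture notes (2025). arXiv:2502.09853.

\bibitem{BL} M.~Biskup and O.~Louidor, On intermediate level sets of two-dimensional discrete Gaussian free field, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55 (2019). arXiv:1612.01424.

\bibitem{CPV} F.~Comets, S.~Popov and M.~Vachkovskaia, Two-dimensional random interlacements and late points for random walks, \emph{Comm. Math. Phys.} 343 (2016).

\bibitem{DPRZ01} A.~Dembo, Y.~Peres, J.~Rosen and O.~Zeitouni, Thick points for planar Brownian motion and the Erd\H os--Taylor conjecture on random walk, \emph{Acta Math.} 186 (2001).

\bibitem{DPRZ06} A.~Dembo, Y.~Peres, J.~Rosen and O.~Zeitouni, Late points for random walks in two dimensions, \emph{Ann. Probab.} 34 (2006).

\bibitem{DS} B.~Duplantier and S.~Sheffield, Liouville quantum gravity and KPZ, \emph{Invent. Math.} 185 (2011).

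\bibitem{EKMRS} N.~Eisenbaum, H.~Kaspi, M.~B.~Marcus, J.~Rosen and Z.~Shi, A Ray--Knight theorem for symmetric Markov processes, \emph{Ann. Probab.} 28 (2000).

\bibitem{K} J.-P.~Kahane, Sur le chaos multiplicatif, \emph{Ann. Sci. Math. Qu\'ebec} 9 (1985).

\bibitem{LS} O.~Louidor and S.~Saglietti, A limit in law for the cover time and last visited vertex of wired planar domains, preprint (2026). arXiv:2602.21277.

\bibitem{R} P.-F.~Rodriguez, On pinned fields, interlacements, and random walk on $(\Z/N\Z)^2$, \emph{Probab. Theory Related Fields} 173 (2019). arXiv:1705.01934.

\bibitem{Sh} A.~Shamov, On Gaussian multiplicative chaos, \emph{J. Funct. Anal.} 270 (2016).

\end{thebibliography}

\end{document}
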